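# Arithmetic Circuits for Multilevel Qudits with Optimal Cost in the Number of Levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the cost of integer arithmetic on $q$ qudits depends on their number of levels $d$, when the entangling gates act on two levels at a time. We treat the adder, the multipliers and multiplier-accumulators, the squarer, the quantum Fourier transform and the quadratic diagonal operator, for which Pavlidis and Floratos gave circuits of cost between $O(d^2q^2)$ and $O(d^3q^3)$. Without clean ancillas, $\Omega(d^2q)$ gates are necessary, even at constant error, and $d^2q^{1+o(1)}$ gates suffice for an exact circuit. One clean ancilla lowers the factor $d^2$ to $d\log d$, and two lower it to $d$. No number of ancillas gives a cost below $\Omega(dq)$. For the adder the bounds meet, at $\Theta(d^2q)$ without ancillas and $\Theta(dq)$ with two. With more ancillas, all the circuits reach the optimal cost $\Theta(dq)$ when $d\ge\log^4q$.

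## 1. Introduction

A qudit is a quantum system with $d$ basis states $|0\rangle,\dots,|d-1\rangle$, so a register of $q$ qudits holds an integer modulo $d^q$. A larger $d$ reduces the number of physical carriers that an algorithm needs. It also makes each logical gate more expensive, because the available interactions often address only a few levels. For example, the controlled exchange of two levels was proposed as an elementary gate in [2] and is used in trapped-ion qudit processors [3]. To judge whether more levels are worthwhile, one needs the cost of a circuit as a function of both $q$ and $d$.

Pavlidis and Floratos [1] studied this cost for a family of arithmetic circuits based on the quantum Fourier transform (QFT). Their adder and constant multipliers use $O(d^2q^2)$ elementary gates. Their general multiplier, squarer and diagonal operator use $O(d^3q^3)$ gates, and the last two also need ancilla registers. Later work has reduced the dependence on $q$ considerably. To our knowledge, the best possible dependence on $d$ has not been determined for any of these circuits.

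In this work we determine it for all of them, in the gate library of [1]. The answer depends on whether clean ancillas are present. If there are none, the cost is quadratic in $d$, however many qudits in an unknown state may be borrowed. If there are two, it is linear in $d$, however large the registers are. Our circuits attain these orders while being almost linear in $q$.

Section 2 reviews earlier work and lists the results. Section 3 defines the gates and gives their costs with zero, one and two ancillas. Section 4 presents the adder, section 5 the diagonal operators, and section 6 the QFT and the multipliers. Section 7 collects the costs and proves the lower bounds, and section 8 concludes. Appendix A decomposes the doubly controlled rotation, and Appendix B treats the case of many ancillas.

## 2. Background and related work

Lower bounds for qudit circuits have mostly been obtained by counting parameters [4, 5]. This method shows that a generic unitary is expensive, but it does not apply to a specific operator such as an adder. On the constructive side, Zi, Li and Sun [6] build $k$-controlled gates from $O(kd^3)$ two-level gates, with $d$ regarded as a constant.

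Efficient adders are mostly designed for one value of $d$. For qubits there are ancilla-free adders of linear size [7], recently also of logarithmic depth [8]. Ternary adders are given in [9]. The circuits of [1] extend Draper's Fourier arithmetic [10] to every $d$. For prime $d$, Floratos and Pavlidis [11] later gave an ancilla-free constant multiplier and quadratic diagonal operator. These have linear depth and $O(q^2)$ two-qudit rotations, which amounts to $O(d^2q^2)$ elementary gates.

For qubits, Kahanamoku-Meyer and Yao [12] obtained ancilla-free multipliers and an exact QFT with $O(q^{1+\epsilon})$ gates. Halpenny, Sireesh and Wallden [13] extended this to in-place multiplication. When $d$ is a power of two, one can regard a qudit as $\log d$ qubits, and these results then give cost $O(d^2(q\log d)^{1+\epsilon})$. They do not show whether the factor $d^2$ is needed.

Several of our tools come from this literature. The adder generalizes the one in [7]. Performing Toom–Cook interpolation in the rotation angles is the idea of [12], and letting the number of pieces grow is classical [14]. Borrowed registers and conditional negation are used as in [15, 16]. The new parts are the lower bounds, the gap between zero and two ancillas, and the constructions that keep the overhead in $d$ optimal for every $d$.

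Throughout, $\lambda(q)$ denotes a factor $2^{O(\sqrt{\log q})}=q^{o(1)}$, and all implied constants are independent of $d$ and $q$. Put

$$
\kappa=\begin{cases}d^2&\text{with no ancilla,}\\ d\log d&\text{with one clean ancilla,}\\ d&\text{with two clean ancillas.}\end{cases}\tag{1}
$$

We obtain the following for every $d\ge2$. All operations are exact and modulo $d^q$.

- **Doubly controlled rotation** of three qudits, with cost $O(\kappa)$ in place of the $O(d^3)$ of [1] (Appendix A).
- **Adder** ADD, $|a,b\rangle\to|a,a+b\rangle$, with cost $O(\kappa q)$ (section 4).
- **Diagonal operator** $\Delta_\gamma$, $|x\rangle\to e^{2\pi i\gamma x^2/d^q}|x\rangle$, with cost $O(\kappa q\lambda(q))$ (section 5).
- **QFT** and **in-place multiplier** MULC$_b$, $|x\rangle\to|bx\rangle$ for $b$ coprime to $d$, with cost $O(\kappa q\lambda(q))$ (subsection 6.1).
- **Accumulators** MAC$_b$, MMAC and SMAC$_\gamma$, which add $bx$, $xy$ and $\gamma x^2$ to a register $z$, with cost $O(\kappa q\lambda(q))$ (subsection 6.2).
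- **Circuits with many ancillas** for all seven operations, with cost $O(dq+q\log^4q)$ (Appendix B).
- **Lower bounds** for all seven operations, of $\Omega(d^2q)$ without clean ancillas and $\Omega(dq)$ with any number of them (section 7, where the admissible constants $b,\gamma$ are specified).

## 3. Elementary and Basic Gates on Qudits

The design has two layers. The arithmetic circuits are made of *basic* gates, whose number does not depend on $d$. Each basic gate is then made of $O(\kappa)$ *elementary* gates.

We write $e(t)=\exp(2\pi it)$, and $[S]$ for the truth value of a statement $S$. A phase such as $e(\theta uv)$ also denotes the diagonal operator that applies it. Digits are numbered from the least significant one, and logarithms are binary.

### 3.1 Elementary gates

The library is that of [1, 2]. It contains:

- the exchange $X^{(jk)}$ of two levels, and the rotations $R_a^{(jk)}(\theta)$ of two levels about the axes $a=x,y,z$;
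- the Hadamard gate $H|j\rangle=d^{-1/2}\sum_ke(jk/d)|k\rangle$;
- the gate $GCX_m^{(jk)}$, which applies $X^{(jk)}$ to its target when its control is in level $m$.

The cost of a circuit is its number of elementary gates. Any two qudits may interact, there are no measurements, and global phases are ignored. A *clean* ancilla starts and ends in $|0\rangle$. A *borrowed* qudit starts in an arbitrary state and must be restored.

### 3.2 Basic gates

There are three kinds of basic gates.

1. Single-qudit gates: $H^{\pm1}$, diagonal gates and permutations of the levels.
2. Controlled reflections. Given a function $\sigma$ from levels to $\{\pm1\}$, the target digit $v$ is replaced by $d-1-v$ when the control digit $u$ has $\sigma(u)=-1$.
3. The two-qudit phases $e(\theta uv)$ and $e(\theta u^2v)$, for real $\theta$.

Gates of the first kind cost $O(d)$. Indeed $H^{-1}=H^3$, and a diagonal gate or a permutation is a product of at most $d-1$ rotations or exchanges.

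If $f$ is an integer function of other qudits, then

$$
H^{-1}\,e(vf/d)\,H:\ |v\rangle\to|v+f\bmod d\rangle .\tag{2}
$$

Hence the gate SUM, $|u,v\rangle\to|u,u+v\bmod d\rangle$, takes $O(1)$ basic gates. So does SWAP, which consists of three gates SUM$^{\pm1}$ and a negation.

For a register $X$ of $n$ digits we define the *centered value*

$$
\tilde X=X-\frac{d^n-1}{2}=\sum_i\tilde x_id^i,\qquad \tilde x_i=x_i-\frac{d-1}{2}.\tag{3}
$$

Reflecting all digits of $X$ changes $\tilde X$ to $-\tilde X$. This gives the **sign rule**: if $F$ does not depend on $X$, then conjugating $e(\theta\tilde XF)$ by controlled reflections of $X$ gives $e(\theta\sigma(u)\tilde XF)$. Several signs can be inserted in this way. They need not be readable at the same time, because each is recorded in the orientation of $X$ when it is read.

We shall often use the sign $\eta(u)$, equal to $+1$ for $u<\lceil d/2\rceil$ and to $-1$ otherwise.

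Appendix A builds the doubly controlled rotation $e(\theta uvw)$ from $O(1)$ SUM and basic gates. Consequently, any phase that is a polynomial of degree at most three in $O(1)$ digits takes $O(1)$ basic gates.

### 3.3 Cost with no ancilla

We recall a construction from [1, 2]. A rotation $R_z^{(0k)}(\theta)$ controlled by one level is obtained from two GCX gates and the rotations $R_z^{(0k)}(\pm\theta/2)$. A single-qudit diagonal gate is a scalar times $d-1$ such rotations, and the controlled scalar is a diagonal gate on the control. Thus a diagonal gate controlled by one level costs $O(d)$, and any two-qudit diagonal gate costs $O(d^2)$.

A permutation of the target that depends on the level of the control takes at most $d(d-1)$ GCX gates. This covers SUM and the controlled reflections. Every basic gate therefore costs $O(d^2)$.

### 3.4 Cost with one ancilla

Any Boolean function of a digit can be written into the levels $0,1$ of the ancilla, or erased from them, with at most $d$ GCX gates.

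For a controlled reflection we write $[\sigma(u)=-1]$, apply $\lfloor d/2\rfloor$ exchanges controlled by the ancilla, and erase. The cost is $O(d)$.

For $e(\theta u^jv)$ we go through the $\lceil\log d\rceil$ bits of $v$. We write the bit of weight $2^\beta$, apply $e(\theta2^\beta u^j)$ controlled by the ancilla, and erase. The cost is $O(d\log d)$.

### 3.5 Cost with two ancillas

Let $d'$ be the power of two with $\sqrt d\le d'<2\sqrt d$. Then $d'\le d$. With one ancilla we can split a digit:

$$
|u\rangle|0\rangle\to|u_1\rangle|u_0\rangle,\qquad u=u_1d'+u_0,\quad 0\le u_0,u_1<d'.\tag{4}
$$

First, at most $d$ GCX gates write $u_0$ into the ancilla. Then, for each of the $d'$ values of $u_0$, at most $d'$ controlled exchanges send the levels $u_1d'+u_0$ to the levels $u_1$. The total is $O(d)$.

To apply $e(\theta u^jv)$ we split both $u$ and $v$. The exponent becomes a sum of $O(1)$ monomials of degree at most three in four digits, each of which occupies only $d'$ levels. We now use subsection 3.3 and Appendix A with $d'$ in place of $d$, taking SUM modulo $d'$ as a controlled permutation. Each monomial costs $O(d'^2)=O(d)$. Finally we undo the splitting.

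In all three cases, then, **a basic gate costs $O(\kappa)$**, and it returns the ancillas to $|0\rangle$. Sections 4–6 count basic gates and use no further ancillas.

## 4. Adders

### 4.1 Adder of two integers (ADD)

Let $z=a+b\bmod d^q$. Let $c_i\in\{0,1\}$ be the carry into position $i$, so that $c_0=0$ and $z_i=a_i+b_i+c_i-dc_{i+1}$. The carries satisfy

$$
c_{i+1}=g_i+p_ic_i\tag{5}
$$

for either of the following two choices:

$$
\begin{array}{llll}
\text{(I)}& t_i=(a_i+b_i)\bmod d,& g_i=[a_i+b_i\ge d],& p_i=[t_i=d-1],\\
\text{(II)}& t_i=(z_i-a_i)\bmod d,& g_i=[a_i+t_i\ge d],& p_i=[t_i=0].
\end{array}
$$

Choice (I) is the usual carry rule. For (II), note that $g_i=[z_i<a_i]$ and $p_i=[z_i=a_i]$. The condition $0\le z_i-a_i-c_i+dc_{i+1}<d$ forces $c_{i+1}=1$, $0$ or $c_i$ according as $z_i<a_i$, $z_i>a_i$ or $z_i=a_i$. In both choices, $g_i$ and $p_i$ are functions of $a_i$ and $t_i$.

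For each choice we define a circuit $K$. Its input is $(a,b)$ in case (I) and $(a,z)$ in case (II). All updates are modulo $d$ and use the current contents of the qudits.

1. Replace each digit of the second register by $t_i$, using SUM$^{\pm1}$.
2. For $i=q-2,\dots,0$, subtract $g_i+p_ia_i$ from digit $i+1$ of the first register.
3. For $i=0,\dots,q-2$, add $p_i$ times digit $i$ of the first register to its digit $i+1$.

In step 2, digit $i$ is still unchanged when it is read. In step 3 it holds $a_i-c_i$ by induction, so digit $i+1$ becomes

$$
a_{i+1}-g_i-p_ia_i+p_i(a_i-c_i)=a_{i+1}-c_{i+1}.\tag{6}
$$

Thus $K_{\rm I}$ produces the digit pairs $(a_i-c_i,\ a_i+b_i)$, and $K_{\rm II}$ produces $(a_i-c_i,\ z_i-a_i)$. Subtracting the first digit from the second turns the former pair into the latter. The adder is therefore $K_{\rm I}$, followed by $q$ gates SUM$^{-1}$, followed by $K_{\rm II}^{-1}$.

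It remains to implement the updates of a target digit $v$. By Eq. (2), it suffices to apply the phases $e(\pm vg_i/d)$ and $e(\pm vp_ia_i/d)$.

- For the first, $dg_i=a_i+u-((a_i+u)\bmod d)$, with $u=b_i$ in case (I) and $u=t_i$ in case (II). Up to one SUM$^{\pm1}$, which we undo afterwards, each of these three terms is the content of a qudit. Three phases of the third kind suffice.
- For the second, write $p_i=(1-\sigma(t_i))/2$ and expand $va_i$ in centered values. The sign rule handles the signed terms that contain $\tilde v$ or $\tilde a_i$. The remaining signed term is a single-qudit phase on $t_i$.

Hence ADD takes $O(q)$ basic gates.

### 4.2 Adder of a shifted register

Suppose $W$ has $\ell$ digits, $X$ has $m$ digits, and $s+m\le\ell$. To add $d^sX$ to $W$ modulo $d^\ell$, we borrow a register $G$ of $\ell-s-m$ digits. We add $X+d^mG$ to the top $\ell-s$ digits of $W$, and then subtract $G$ from its top $\ell-s-m$ digits. This takes $O(\ell)$ basic gates.

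## 5. Diagonal Operators on $q$ qudits

### 5.1 Transfer of a factor to a borrowed register

Fast multiplication requires sums of blocks, and we have no clean register in which to store them. We add them to a borrowed register and correct for the overflow.

Let $V=\sum_{i<k}d^{s_i}X_i$ for disjoint registers $X_i$, and put $\tilde V=\sum_{i<k}d^{s_i}\tilde X_i$. Let $W$ be a borrowed register of $\ell$ digits, with $V\le d^{\ell-1}$ on all inputs. By subsection 4.2, we can replace $W$ by $W'=(W+V)\bmod d^\ell$ using $O(k\ell)$ basic gates and at most $\ell$ more borrowed qudits.

Let $\eta$ and $\eta'$ be the signs of the top digits of $W$ and $W'$. If the addition overflows, these digits are $d-1$ and $0$, so $(\eta,\eta')=(-1,+1)$. If it does not, then $W'\ge W$ and this pair of signs is impossible. Therefore

$$
W+V-W'=\frac{d^\ell}{4}(1-\eta)(1+\eta').\tag{7}
$$

It follows that $\tilde V=\tilde W'-\tilde W+E$, where $E$ is a fixed real linear combination of $1,\eta,\eta',\eta\eta'$.

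Now let $F$ be a function of qudits outside $W$. Suppose that $F$ changes sign when a register $Y$, disjoint from $W$ and from the $X_i$, is reflected. We have

$$
e(\theta\tilde VF)=e(\theta\tilde W'F)\;e(-\theta\tilde WF)\;e(\theta EF).\tag{8}
$$

The first two factors are phases of the same form, applied after and before the addition. The last factor is a product of four phases $e(\theta'F)$ with signs inserted. For example, to insert $\eta\eta'$ we reflect $Y$ according to the top digit of $W$, add $V$, and reflect $Y$ according to the new top digit. We then apply $e(\theta'F)$ and undo the three preceding steps.

Thus $e(\theta\tilde VF)$ is reduced to **two phases $e(\pm\theta\tilde WF)$, four phases $e(\theta'F)$, and $O(k\ell+|Y|)$ basic gates**, where $|Y|$ is the number of digits of $Y$. All registers are restored.

### 5.2 Products of two and three registers

For $r\le3$, let $T_r(m)$ be the least number of basic gates that always suffices for

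$$
e(\theta\tilde X^{(1)}\cdots\tilde X^{(r)}).
$$

Here $\theta$ is real, the registers are disjoint and have at most $m$ digits each, and $m$ further qudits may be borrowed. Expanding in digits gives $T_1(m)\le m$ and $T_r(m)=O(m^r)$.

Let $r\in\{2,3\}$, $k\ge8$ and $m\ge4k^3$. Cut each register into $k$ blocks of $\lceil m/k\rceil$ digits, allowing the top blocks to be shorter or empty. Define

$$
P_\nu(t)=\sum_{i<k}\tilde X^{(\nu)}_it^i,\qquad\text{so that}\qquad \tilde X^{(\nu)}=P_\nu\big(d^{\lceil m/k\rceil}\big).
$$

The product of the $P_\nu$ has degree less than $rk$. Lagrange interpolation at the points $1,d,\dots,d^{rk-1}$ gives real numbers $\theta_j$, independent of the contents of the registers, with

$$
\theta\prod_{\nu=1}^r\tilde X^{(\nu)}=\sum_{j<rk}\theta_j\prod_{\nu=1}^rP_\nu(d^j).\tag{9}
$$

Each $P_\nu(d^j)$ has the form $\tilde V$ of subsection 5.1. Since $k\le d^k$,

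$$
V\le k\,d^{\lceil m/k\rceil+(k-1)(3k-1)}\le d^{\ell-1},\qquad \ell=\lceil m/k\rceil+3k^2 .
$$

Moreover $\ell\le2m/k\le m/4$. The borrowed qudits therefore contain four registers $W_1,W_2,W_3,G$ of $\ell$ digits. The register $G$ serves as the borrowed space for all additions and recursive calls.

For each term of Eq. (9), we use Eq. (8) to transfer the factors to $W_1,\dots,W_r$, one after another. For the first factor we take $Y=X^{(2)}$, and for the later ones $Y=W_1$. This takes at most seven applications of Eq. (8), and leaves:

- $2^r$ phases of order $r$ on $W_1,\dots,W_r$;
- $O(1)$ phases $e(\theta'F)$, each of which expands into at most $k^2$ phases of order $r-1$ on registers of at most $\ell$ digits;
- $O(k\ell)$ basic gates.

Summing over the at most $3k$ terms, we find

$$
T_r(m)\le24k\,T_r(\ell)+O(k^3)\big(T_{r-1}(\ell)+\ell\big).\tag{10}
$$

Let $\tau_r(j)$ be the maximum of $T_r(m)/m$ over $m\le(k/2)^j$. Using the direct expansion for $m<4k^3$, and Eq. (10) with $\ell\le2m/k$ otherwise, we get

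$$
\tau_r(j)\le O(k^6)+48\,\tau_r(j-1)+O(k^2)\,\tau_{r-1}(j-1).
$$

Since $\tau_1\le1$ and $\tau_r(0)=O(1)$, this gives $\tau_2(j)=O(k^648^j)$ and $\tau_3(j)=O(k^8(j+1)48^j)$. With $j=\lceil\sqrt{\log m}\,\rceil$ and $k=2^{j+3}$ we have $(k/2)^j\ge m$, and hence

$$
T_r(m)=O(m\lambda(m)).\tag{11}
$$

### 5.3 Operators without borrowed qudits, and $\Delta_\gamma$

We now show that each of

$$
e(\theta xy),\qquad e(\theta xyz),\qquad e(\theta x^2z),\qquad e(\theta x^2)\tag{12}
$$

takes $O(n\lambda(n))$ basic gates, using only the $n$ qudits of the registers that appear in it.

For $n<8$ this follows from subsection 3.2. Otherwise we cut the registers into $O(1)$ blocks of at most $m=\lfloor n/8\rfloor$ digits and expand the exponent in their centered values. Apart from a global phase, there are $O(1)$ terms, of three types.

- *A product of distinct blocks.* At least $5m$ qudits are idle and can be borrowed, so Eq. (11) applies.
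- *A term $\tilde X^2\tilde Z$, with $Z$ a block of $z$.* We use Eq. (8) with $V=X$, $\ell=m+1$, $F=\tilde X\tilde Z$ and $Y=Z$. There are enough idle qudits for $W$ and for $m+1$ more borrowed digits. What remains are products of distinct registers, to which Eq. (11) applies.
- *A term $\tilde X^2$.* Up to a linear phase, this is the last operator of Eq. (12) on a single block, and we treat it recursively. There are at most $\log n$ levels, each costing $O(n\lambda(n))$, and the logarithm is absorbed in $\lambda$.

Taking $\theta=\gamma/d^q$ in $e(\theta x^2)$ gives $\Delta_\gamma$ on exactly $q$ qudits, with $O(q\lambda(q))$ basic gates.

## 6. Quantum Fourier Transform and Multipliers

### 6.1 QFT and multiplier with constant (MULC$_b$)

We combine the recursion of Cleve and Watrous [17] with the parametrized transform used for in-place multiplication in [11, 13]. For $b$ coprime to $d$, let

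$$
\mathrm{QFT}_b|x\rangle=d^{-q/2}\sum_ye(bxy/d^q)|y\rangle .
$$

Put $h=\lfloor q/2\rfloor$, and write $x=x''d^h+x'$ and $y=y''d^{q-h}+y'$ with $x'<d^h$ and $y'<d^{q-h}$. Then

$$
\frac{bxy}{d^q}\equiv\frac{bx''y'}{d^{q-h}}+\frac{bx'y'}{d^q}+\frac{bx'y''}{d^h}\pmod1 .\tag{13}
$$

So we transform $x''$ into $y'$, apply the phase $e(bx'y'/d^q)$ of Eq. (12), and transform $x'$ into $y''$. On a single digit, the transform is multiplication by $b$ modulo $d$ followed by $H$. At the end, at most $q$ SWAP gates put the digits in order.

The recursion has $O(\log q)$ levels, so the total is $O(q\lambda(q))$ basic gates. The ordinary QFT is the case $b=1$, and

$$
\mathrm{MULC}_b=\mathrm{QFT}_1^{-1}\,\mathrm{QFT}_b .\tag{14}
$$

### 6.2 Multipliers and squarer with accumulator (MAC$_b$, MMAC, SMAC$_\gamma$)

As in [1, 10], for a function $f$ of other registers we have

$$
\mathrm{QFT}_1^{-1}\;e(zf/d^q)\;\mathrm{QFT}_1:\ |z\rangle\to|z+f\bmod d^q\rangle .\tag{15}
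$$

For $f=bx$, $xy$ and $\gamma x^2$, the middle operator is one of those in Eq. (12). All three circuits thus take $O(q\lambda(q))$ basic gates.

## 7. Complexity Analysis

### 7.1 Cost and width

Multiplying the numbers of basic gates by the cost $O(\kappa)$ of each gives Table 1. Our circuits take their inputs and give their outputs in the computational basis, and the costs include all Fourier transforms.

**Table 1.** Quantum cost and width, with $\lambda=\lambda(q)$. The three middle columns give orders of growth. The last column excludes the one or two ancillas.

| Circuit | Cost in [1] | Width in [1] | No ancilla | One ancilla | Two ancillas | Width |
|---|---|---|---|---|---|---|
| ADD | $4d^2q^2$ | $2q$ | $d^2q$ | $dq\log d$ | $dq$ | $2q$ |
| QFT | $4d^2q^2$ | $q$ | $d^2q\lambda$ | $dq\lambda\log d$ | $dq\lambda$ | $q$ |
| MAC | $4d^2q^2$ | $2q$ | $d^2q\lambda$ | $dq\lambda\log d$ | $dq\lambda$ | $2q$ |
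| MULC | $24d^2q^2$ | $2q$ | $d^2q\lambda$ | $dq\lambda\log d$ | $dq\lambda$ | $q$ |
| MMAC | $7d^3q^3$ | $3q$ | $d^2q\lambda$ | $dq\lambda\log d$ | $dq\lambda$ | $3q$ |
| SMAC | $14d^3q^3$ | $4q$ | $d^2q\lambda$ | $dq\lambda\log d$ | $dq\lambda$ | $2q$ |
| $\Delta_\gamma$ | $14d^3q^3$ | $4q$ | $d^2q\lambda$ | $dq\lambda\log d$ | $dq\lambda$ | $q$ |
| Lower bound | | | $d^2q$ | $dq$ | $dq$ | |

The last row holds in a more permissive model, where arbitrary single-qudit unitaries are free and any number of qudits may be borrowed. Borrowed qudits are counted as data on which the target operator $U$ acts trivially. A circuit defines an isometry $J$ from the data to the data and the clean ancillas. We say that it implements $U$ with error $\varepsilon$ if $\|J-U\otimes|\chi\rangle\|\le\varepsilon$ for some fixed ancilla state $|\chi\rangle$.

The precise statement is as follows.

> Let $d\ge2$ and $q\ge4$. Let $U$ be ADD, MMAC or the QFT (with any order of the output digits); or MAC$_b$, SMAC$_\gamma$ or $\Delta_\gamma$ with any constant coprime to $d$; or MULC$_b$ with $b=1+d^{\lceil q/2\rceil}$. Consider any circuit that implements $U$ with error at most $1/16$. Without clean ancillas, at least $q/4$ of its qudits each take part in at least $d^2/128$ GCX gates. With any number of clean ancillas, the same holds with $d/128$.

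Each gate involves two qudits, so the two cases need at least $d^2q/1024$ and $dq/1024$ GCX gates. The depths are at least $d^2/128$ and $d/128$. Some restriction on the constants is necessary, since MULC$_1$, for example, is the identity.

### 7.2 Number of gates on one qudit

Let $N$ be the dimension of the data space. Fix a data qudit, and suppose it takes part in $g$ GCX gates. Deleting these gates gives an isometry $J_0=A\otimes B$, where $A$ is a unitary on that qudit and $B$ is an isometry on the remaining data. We claim that

$$
\operatorname{rank}(J-J_0)\le\rho N,\qquad
\rho=\begin{cases}g/d^2&\text{without clean ancillas,}\\ g/d&\text{with any number of them.}\end{cases}\tag{16}
$$

On its two qudits, a GCX gate has the form

$$
GCX_m^{(jk)}=I-2\,|m\rangle\langle m|\otimes|\psi\rangle\langle\psi|,\qquad|\psi\rangle=\frac{|j\rangle-|k\rangle}{\sqrt2}.\tag{17}
$$

Without clean ancillas, it differs from the identity by an operator of rank $N/d^2$. Deleting the $g$ gates one at a time proves the first case.

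For the second case, let $|\alpha_t\rangle$ be the vector in Eq. (17) that belongs to the fixed qudit in the $t$-th of these gates. Let $A_t$ be the product of the single-qudit gates on that qudit before this gate. Suppose the qudit starts in a pure state orthogonal to all the vectors $A_t^\dagger|\alpha_t\rangle$. By induction on $t$, it stays unentangled and each of the $g$ gates acts as the identity. Hence $J-J_0$ vanishes on a subspace of dimension at least $(d-g)N/d$, which proves the second case.

Next, let $P$ be a unitary on the fixed qudit and $Q$ a unitary on the other data qudits. Define

$$
\delta=\big\|[U^\dagger QU,\,P]\big\|_2,\qquad \|M\|_2^2=\frac1N\operatorname{tr}M^\dagger M .\tag{18}
$$

The operator $J_0^\dagger QJ_0$ acts trivially on the fixed qudit, so it commutes with $P$. By Eq. (16), it differs from $J^\dagger QJ$ by an operator of rank at most $2\rho N$. The commutator $[J^\dagger QJ,P]$ therefore has rank at most $4\rho N$. Its operator norm is at most 2, so its norm $\|\cdot\|_2$ is at most $4\sqrt\rho$.

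Since $\|J^\dagger QJ-U^\dagger QU\|\le2\varepsilon$, we conclude that

$$
\delta\le4\sqrt\rho+4\varepsilon .\tag{19}
$$

In particular, **if $\delta\ge1$ and $\varepsilon\le1/8$, then $\rho\ge1/64$.**

### 7.3 Lower bounds for the circuits

We exhibit at least $q/4$ qudits for which $P$ and $Q$ can be chosen with $\delta\ge1$. For SMAC and the QFT we use a reduction that doubles the gate count on each qudit and the error. This accounts for the constants $128$ and $1/16$.

Below, a *shift* of a digit by $j$ means adding $j$ to it modulo $d$. A shift of digit $i$ changes the integer by $ud^i$, where $u\equiv j\pmod d$. We also use $|1-e(t)|\ge\sqrt3$ for $t\in[1/3,2/3]$, which applies to $t=\lfloor d/2\rfloor/d$.

- **MAC and ADD.** Let $bb'\equiv1\pmod d$ and take $Q=e(b'z/d^{i+1})$. Then $U^\dagger QU=e(b'(z+bx)/d^{i+1})$. Let $P$ shift $x_i$ by $j=\lfloor d/2\rfloor$. This multiplies the phase by $e(j/d)$, so $\delta\ge\sqrt3$ for all $q$ digits of $x$. ADD is the case $b=1$.

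- **MMAC.** Take $Q=e(z/d^{i+1})$ and let $P$ shift $x_i$ by 1. The phase of $U^\dagger QU$ is multiplied by $e(y/d)$. Averaging $|1-e(y/d)|^2$ over $y$ gives $\delta^2=2$ for all digits of $x$.

- **MULC.** For $b=1+d^{\lceil q/2\rceil}$, the operator adds the lowest $\lfloor q/2\rfloor$ digits to the highest $\lfloor q/2\rfloor$ digits. The bound for ADD applies to $\lfloor q/2\rfloor$ qudits.

- **$\Delta_\gamma$.** Let $P$ and $Q$ shift distinct digits $i$ and $i'$, changing $x$ by $ud^i$ and $vd^{i'}$. The two orderings of $U^\dagger QU$ and $P$ send a basis state to the same basis state. Their phases differ by the second difference of the exponent, namely $e(\pm2\gamma uv\,d^{i+i'-q})$.

  For $d\ge3$, take $i+i'=q-1$, $\gamma v\equiv1$ and $u\equiv j\pmod d$, where $2j/d\in[1/3,2/3]$. Such a $j$ exists: $j=1$ works for $d\le6$, and otherwise the interval $[d/6,d/3]$ contains an integer. Then $\delta\ge\sqrt3$.

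  For $d=2$, take $i+i'=q-2$. Now $\gamma,u,v$ are odd, the factor is $-1$, and $\delta=2$. In either case at least $q-2$ digits qualify.

- **SMAC.** The operator $Z=e(z/d^q)$ is a product of single-qudit gates, and $Z^{-1}\,\mathrm{SMAC}_\gamma^{-1}\,Z\,\mathrm{SMAC}_\gamma=\Delta_\gamma\otimes I$. A circuit for SMAC and its inverse thus give $\Delta_\gamma$, with $z$ borrowed.

- **QFT.** By Eq. (15), a QFT circuit, its inverse and single-qudit gates add any constant to $x$. Choose the constant with digit $\lfloor d/2\rfloor$ at odd positions and $0$ at even positions. For odd $i\le q-2$, let $P$ reflect $x_i$, and take $Q=e(\lfloor d/2\rfloor x_{i+1}/d)$.

  If $x_{i-1}\ne d-1$, no carry enters position $i$, and the carry leaving it is $[x_i\ge\lceil d/2\rceil]$. The reflection changes this carry unless $x_i=(d-1)/2$. So on at least a fraction $\frac12\cdot\frac23$ of the inputs, $P$ multiplies the phase of $U^\dagger QU$ by $e(\pm\lfloor d/2\rfloor/d)$. Hence $\delta^2\ge1$ for $\lfloor(q-1)/2\rfloor\ge q/4$ digits.

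This completes the proof of the statement in subsection 7.1.

The arguments for ADD and MMAC also apply when $q=1$. Thus SUM and the qudit Toffoli gate $|u,v,w\rangle\to|u,v,w+uv\rangle$ each cost $\Theta(d^2)$ without ancillas and $\Theta(d)$ with two.

## 8. Conclusions and Future Work

For the seven circuits of [1], the optimal dependence on the number of levels is $d^2$ without clean ancillas and $d$ with two or more. The adder is optimal in $d$ and $q$ simultaneously. The other circuits are optimal up to a factor $q^{o(1)}$ that does not depend on $d$. With the ancillas of Appendix B, they are optimal up to a constant when $d\ge\log^4q$. For the diagonal operator, the cost falls from $O(d^3q^3)$ on $4q$ qudits to $dq^{1+o(1)}$ on $q+2$ qudits.

The gap between $d^2$ and $d$ comes from the fraction of the states on which a gate acts. Between two fully occupied qudits, a GCX gate affects a fraction of order $1/d^2$. An ancilla allows the information to be concentrated in a few levels, where the same gate does more work. Borrowed qudits cannot provide this, although they often replace clean ones in qubit circuits at a constant overhead. The argument is not specific to GCX. Up to constants, Eq. (16) holds for any gate that differs from the identity only on a product of two subspaces of bounded dimension.

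Some questions remain. We do not know whether the factor $\log d$ is needed with exactly one ancilla, or whether $\lambda(q)$ can be removed. We have not optimized the depth, and the ancilla-free QFT and constant multipliers of [1, 11] have a better depth bound in $q$ than ours. Finally, our upper bounds count exact rotations and the Hadamard gate as elementary, as [1] does. Compiling them into a discrete fault-tolerant library would add to the cost.

## References

1. A. Pavlidis and E. Floratos, *Arithmetic circuits for multilevel qudits based on quantum Fourier transform*, arXiv:1707.08834 (2017).
2. Y.-M. Di and H.-R. Wei, *Synthesis of multivalued quantum logic circuits by elementary gates*, Phys. Rev. A 87, 012325 (2013).
3. M. Ringbauer et al., *A universal qudit quantum processor with trapped ions*, Nature Physics 18, 1053 (2022).
4. S. S. Bullock, D. P. O'Leary and G. K. Brennen, *Asymptotically optimal quantum circuits for d-level systems*, arXiv:quant-ph/0410116.
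5. Y.-M. Di and H.-R. Wei, *Optimal synthesis of multivalued quantum circuit*, arXiv:1506.04394.
6. W. Zi, Q. Li and X. Sun, *Optimal synthesis of multi-controlled qudit gates*, arXiv:2303.12979.
7. Y. Takahashi, S. Tani and N. Kunihiro, *Quantum addition circuits and unbounded fan-out*, Quantum Inf. Comput. 10, 872 (2010).
8. J. Nie, J. Tang, X. Sun and W. Zi, *Ancilla-free optimal quantum adder*, arXiv:2610.34446.
9. A. Bocharov, S. X. Cui, M. Roetteler and K. M. Svore, *Improved quantum ternary arithmetic*, Quantum Inf. Comput. 16, 862 (2016).
10. T. G. Draper, *Addition on a quantum computer*, arXiv:quant-ph/0008033.
11. E. Floratos and A. Pavlidis, *A novel finite fractional Fourier transform and its quantum circuit implementation on qudits*, arXiv:2409.05759.
12. G. D. Kahanamoku-Meyer and N. Y. Yao, *Fast quantum integer multiplication with zero ancillas*, arXiv:2403.18006.
13. D. Halpenny, A. Sireesh and P. Wallden, *Fast, in-place, and ancilla-free quantum algorithms for integer multiplication and inversion*, arXiv:2611.26605.
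14. D. E. Knuth, *The Art of Computer Programming*, Vol. 2, section 4.3.3, Addison-Wesley.
15. T. Häner, M. Roetteler and K. M. Svore, *Factoring using 2n+2 qubits with Toffoli based modular multiplication*, Quantum Inf. Comput. 17, 673 (2017).
16. C. Gidney, *Factoring with n+2 clean qubits and n−1 dirty qubits*, arXiv:1706.07884.
17. R. Cleve and J. Watrous, *Fast parallel circuits for the quantum Fourier transform*, Proc. 41st FOCS, 526 (2000).
18. A. Schönhage and V. Strassen, *Schnelle Multiplikation großer Zahlen*, Computing 7, 281 (1971).
19. C. H. Bennett, *Logical reversibility of computation*, IBM J. Res. Dev. 17, 525 (1973).

## Appendix A

We decompose $e(\theta uvw)$, for any real $\theta$, into a number of two-qudit gates that does not depend on $d$. The gate $\overline R_k^{(d)}$ of [1] is the case $\theta=d^{-k}$.

Write $u+v=s+dc$, with $0\le s<d$ and $c\in\{0,1\}$, and let $h=\lceil d/2\rceil$. There are three cases.

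- If $u,v<h$, then $u+v\le d-1$ and $c=0$.
- If $u,v\ge h$, then $c=1$.
- Otherwise $h\le u+v\le d+h-2$, and $c=1$ exactly when $s<h$.

The three cases are summarized by

$$
1-2c=\tfrac12\big(\eta(u)+\eta(v)-\eta(s)+\eta(u)\eta(v)\eta(s)\big).\tag{A.1}
$$

Squaring $u+v=s+dc$ and using $c^2=c$ gives

$$
2uv=s^2+c\,(2ds+d^2)-u^2-v^2 .\tag{A.2}
$$

By Eqs. (A.1) and (A.2), $uv\tilde w$ is a real linear combination of $u^2\tilde w$, $v^2\tilde w$ and $O(1)$ terms $\sigma s^j\tilde w$. Here $j\le2$, and $\sigma$ is a product of some of $\eta(u),\eta(v),\eta(s)$.

The first two terms are basic phases, up to single-qudit gates. For each of the others we proceed as follows.

1. Reflect $w$ according to those of $\eta(u),\eta(v)$ that occur in $\sigma$.
2. Replace $v$ by $s$ with a SUM gate.
3. Reflect $w$ according to $\eta(s)$, if it occurs in $\sigma$.
4. Apply the phase $e(\theta's^j\tilde w)$ with the required coefficient $\theta'$.
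5. Undo steps 3, 2 and 1.

Finally, $uvw=uv\tilde w+\frac{d-1}2uv$, which needs one more basic phase. The whole circuit consists of $O(1)$ SUM gates, controlled reflections and diagonal basic gates, and it uses no fourth qudit.

## Appendix B

With $O(q\log^3(dq))$ clean ancillas, the circuits of Table 1 can be implemented with cost $O(dq+q\log^4q)$. For ADD this is already known from section 4. For the others, we use the ancillas as qubits on the levels $0,1$, where a CNOT or Toffoli gate costs $O(1)$.

*Binary copies.* Split a digit as in Eq. (4). Since $d'$ is a power of two, the bits of $u$ are those of $u_0$ and $u_1$. Copy each of these bits to an ancilla with at most $d'$ GCX gates, and undo the splitting. The cost is $O(d+d'\log d')=O(d)$, and the same circuit erases the copy.

*Phases.* Suppose we have binary copies of the $n$ digits in one of the operators of Eq. (12). Regard each register as a polynomial whose coefficients are its digits. The product of the two or three factors has coefficients $C_t\le n^2d^3$, and the required phase is $e(\theta\sum_tC_td^t)$.

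Write the digits in binary fields of $O(\log(dn))$ bits, wide enough to hold any $C_t$. One or two multiplications of integers with $L=O(n\log(dn))$ bits then produce all the $C_t$. Such a multiplication has a Boolean circuit of size $O(L\log L\log\log L)$ [18], and it can be run reversibly and uncomputed with a constant overhead, using one ancilla per gate [19]. Between computing and uncomputing, we apply one rotation to each bit of each $C_t$. The cost is $O(n\log^3(dn))$.

*Fourier transforms.* In the recursion of subsection 6.1, each data qudit is changed by only one single-digit transform before the final SWAP gates. We erase its binary copy just before that step and make a new copy just after. Copying, single-digit transforms and SWAP gates then cost $O(dq)$ in total. The phases cost $O(q\log^3(dq))$ at each of the $O(\log q)$ levels.

Each remaining circuit consists of at most two such transforms and at most one phase of Eq. (12). Since $\log^4d=O(d)$, its cost is

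$$
O\big(dq+q\log^4(dq)\big)=O(dq+q\log^4q).\tag{B.1}
$$

For $d\ge\log^4q$ this is $O(dq)$, which matches the lower bound of section 7.
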